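\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{st}{Theorem}[section]
\newtheorem{prop}[st]{Proposition}
\newtheorem{lem}[st]{Lemma}
\newtheorem{cor}[st]{Corollary}
\theoremstyle{definition}
\newtheorem{num}[st]{}
\renewcommand{\proofname}{proof}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\conv}{C_c^\infty(\G)}
\newcommand{\Dp}{D^{\mathrm{per}}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rmap}{\longrightarrow}

\begin{document}
\title{Periodic Cyclic Homology of \'Etale Groupoids;\\ The Unstable Case}
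\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the periodic cyclic homology of the convolution algebra $\conv$ of a smooth \'etale groupoid with a topological theory: the periodic cyclic homology of its groupoid of loops with constant coefficients. Nothing is assumed about the germs of the loops. The comparison map is \emph{always} a split surjection. It is an isomorphism under a mild condition on the \emph{set} of loops, satisfied by all real analytic groupoids and by all smooth groupoids of dimension one. This removes the stability (cleanness) hypothesis from the periodic computations of Crainic and Ponge, and allows elliptic loops to accumulate on hyperbolic ones.
\par {\bf Keywords}: cyclic homology, groupoids, degenerate fixed points, almost analytic extensions, foliations.
\end{abstract}

\tableofcontents

\section{Introduction}

For a smooth \'etale groupoid $\G$, the groups $HP_*(\conv)$ serve as the de Rham cohomology of the orbit space. They are built out of smooth functions, and one would like a de Rham theorem expressing them in terms of the topology of $\G$.

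Such theorems were proved by Connes for manifolds \cite{Co2} and by Burghelea for groups \cite{Bu}, and crossed products were studied by Feigin, Tsygan and Nistor \cite{FT,Ni}. For \'etale groupoids one localizes at an invariant set $\OO$ of loops. Brylinski and Nistor \cite{BN} treated \emph{elliptic} sets, which consist of loops of finite order. Crainic \cite{Cr} allowed non-Hausdorff groupoids, and considered also \emph{hyperbolic} sets, which consist of loops of infinite order. For these he identified the operator $S$ with an Euler class, and he gave explicit formulas when $\OO$ is \emph{stable}. Stability requires the fixed points of each germ to form a submanifold, along which the germ is normally non-degenerate. Ponge \cite{Po} corrected the hyperbolic formula for $HC_*$ and constructed explicit quasi-isomorphisms, for group actions satisfying the same condition (called cleanness there).

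Stability is restrictive. It fails for the germ $t\mapsto t+t^2$. It fails for the Reeb foliation of $S^3$, which also has hyperbolic loops that are limits of units. Three questions remain:
\par 1) Compute the hyperbolic components without stability;
\par 2) Treat sets which do not split into elliptic and hyperbolic open parts, in particular the set of all loops;
\par 3) Decide whether the answer depends on the smooth structure.

There is a natural candidate for the answer. The groupoid of loops carries a cyclic structure, hence has periodic cyclic homology groups $HP^{\tp}_*(\G)_\OO$ with constant coefficients (see \ref{top}). They depend only on the topological groupoid. The inclusion of constants into smooth functions gives a map
\[ \eta: HP_*^{\tp}(\G)_\OO\rmap HP_*(\conv)_\OO . \]
Our results are the following:
\par 4) For every $\G$ and every locally closed invariant $\OO$, the map $\eta$ is surjective and has a canonical section. There is an $m$, depending only on the dimension, such that $S^m$ carries all cyclic homology classes to topological ones (Theorem \ref{main}).
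\par 5) The map $\eta$ is an isomorphism when $\OO$ is \emph{tame} (\ref{tame}, Theorem \ref{iso}). Tameness places no restriction on how degenerate the germs are. It holds if $\OO$ is locally Lipschitz contractible, or locally subanalytic, or locally contained in a curve.
\par 6) For tame hyperbolic $\OO$ this computes $HP_*(\conv)_\OO$ from the homology of the normalizer with constant coefficients. For arbitrary hyperbolic $\OO$ it gives a vanishing criterion (Corollary \ref{hyp}).
\par 7) There are dual statements in cohomology, and applications to group actions (\ref{coh}, \ref{grp}).
\par 8) For foliations which have codimension one or are transversely analytic, the whole of $HP_*$ is a topological invariant (Corollary \ref{fol}).

We do not know whether $\eta$ is injective without tameness; see \ref{open}.

These statements do not follow from a Poincar\'e lemma on the formal neighborhood of the fixed point set. That lemma is false for zero sets of smooth functions, already on the line \cite{Ta}. Instead we imitate localization in equivariant cohomology. To first order along its fixed point set, and after discarding some directions, a germ is the time-one map of a canonical flow. Away from the fixed points, a $1$-form dual to this flow makes $S$ nilpotent. The complement of the fixed point set has to be taken in the complex domain, with growth conditions.

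We rely on the sheaf-theoretic description of $HC_*(\conv)$ in \cite{Cr}, but not on its formulas for stable hyperbolic components. Several ideas are borrowed. Lemma \ref{hodge} is a form of Goodwillie's homotopy \cite{Go}. Lemma \ref{nil} adapts Bott's argument for vector fields \cite{Bo}. Iterated integrals are used as in \cite{Ch,GJP}, and Proposition \ref{compare} is a smooth relative of Bhatt's comparison of Hodge and adic completions \cite{Bh}. The analysis combines almost analytic extensions \cite{MS}, Colombeau's moderate and negligible sequences \cite{Col}, and division by means of the $\bar\partial$-equation, as in \cite{BS} and, for smooth functions, \cite{Th}.

Section 2 sets up the homological algebra. Section 3 contains the local analysis, and ends with a splitting statement for sheaves. Section 4 derives the results listed above.

\section{Cyclic Sheaves on the Space of Loops}

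\subsection{Cyclic sheaves and their homology}

\begin{num}{\bf Loops}:
Throughout, $\G$ is a smooth \'etale groupoid over a Hausdorff manifold $M$ of dimension $n$. The space of arrows may be non-Hausdorff; $\Gamma_c$ and $C_c^\infty$ are then understood as in \cite{Cr,CM}. Let $\OO$ be a locally closed, conjugation invariant subset of the space $B^{(0)}$ of loops. Its centralizer is $\Z_\OO=\OO\rtimes\G$. Each object $\gamma$ has the automorphism $\theta_\gamma=(\gamma,\gamma)$, and dividing by these gives the normalizer $\N_\OO$.

A loop $\gamma$ at $x$ determines a germ of diffeomorphism $g:(M,x)\to(M,x)$. Near $\gamma$ we identify $B^{(0)}$ with the fixed point set of $g$.
\end{num}

\begin{num}{\bf $\theta$-cyclic sheaves}:
We use the following model of $\Lambda_\infty^{op}$. The objects are $[k]$, $k\ge0$. The arrows $[k]\to[l]$ are the non-decreasing maps $\alpha:\mathbb Z\to\mathbb Z$ with $\alpha(i+k+1)=\alpha(i)+l+1$. Those with $\alpha(0)=0$ form $\Delta^{op}$. A \emph{$\theta$-cyclic sheaf} is a functor $[k]\mapsto K_k$ from this category to $\Z_\OO$-sheaves of complex vector spaces, such that translation by $k+1$ acts on $K_k$ as $\theta$.

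These sheaves form a Grothendieck category, with an exact levelwise tensor product whose unit is $\C$. Let $D$ be its unbounded derived category, graded cohomologically. For a complex $K$, let $K^\flat$ be the direct sum total complex of the underlying simplicial object, with $K_k^p$ in degree $p-k$. A map is a \emph{weak equivalence} if it induces a quasi-isomorphism on $(-)^\flat$.
\end{num}

\begin{num}\label{hom}{\bf Homology}:
Fix a bounded c-soft resolution $\mathcal I$ of $\C$ by $\N_\OO$-sheaves. Then
\[ C(K):\ k\longmapsto\Gamma_c(\Z_\OO^{(k)};K_k\otimes\mathcal I) \]
is a complex of cyclic vector spaces \cite[3.24, 3.25]{Cr}, and $C$ is an exact functor. Define $HH_*(K)$ and $HC_*(K)$ by direct sum total complexes, and $HP_*(K)$ by the inverse limit of the cyclic complexes along $S$. The Eilenberg--Zilber theorem gives $HH_*(K)=\mathbb H_*(\Z_\OO;K^\flat)$. So weak equivalences induce isomorphisms on $HH_*$, and therefore on $HC_*$ and $HP_*$.
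\end{num}

\begin{num}\label{top}{\bf The comparison map}:
For a loop with germ $g$, let $L_k$ be the germ, at the constant sequence, of the space of sequences $(x_i)_{i\in\mathbb Z}$ in $M$ with $x_{i+k+1}=gx_i$. The coordinates $x_0,\dots,x_k$ identify it with a germ of $M^{k+1}$. An arrow $\alpha$ induces $L_l\to L_k$, $(x_i)\mapsto(x_{\alpha(i)})$. The rings $C^\infty(L_k)$ are the stalks of a $\theta$-cyclic sheaf of commutative algebras $\A$. This is the sheaf $\A^\natural_\OO$ of \cite{Cr}, and by \cite[3.36, 3.38, 4.1]{Cr}
\[ HC_*(\conv)_\OO=HC_*(\A),\qquad HP_*(\conv)_\OO=HP_*(\A). \]
For $\OO=B^{(0)}$ these are the full homologies of $\conv$. We put
\[ HC^{\tp}_*(\G)_\OO=HC_*(\C),\qquad HP^{\tp}_*(\G)_\OO=HP_*(\C), \]
and write $\eta:\C\to\A$ for the unit.

If $\OO$ is elliptic, $HP^{\tp}_*(\G)_\OO=\prod_kH_{*+2k}(\N_\OO;\C)$. If $\OO$ is hyperbolic, $HC^{\tp}_*(\G)_\OO=H_*(\N_\OO;\C)$, and $S$ is the cap product with the Euler class $e_\OO$. See \cite[3.26, 3.27]{Cr}.
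\end{num}

\subsection{Inverting $S$}

\begin{num}\label{per}{\bf The periodic category}:
View $[k]$ as the circle $\R/(k+1)\mathbb Z$ with the integer points as vertices. Its cellular chains give an exact sequence of cyclic vector spaces
\begin{equation}\label{u}
0\rmap\C\rmap C_1\rmap C_0\rmap\C\rmap0 .
\end{equation}
Let $u:\C\to\C[2]$ be its class. By tensoring, $u$ acts on every object of $D$ and commutes with all maps. On the cyclic homology of cyclic vector spaces it induces $\pm S$ (\cite{Co1}, \cite[\S1]{Ka}). Since $C(K\otimes C_i)=C(K)\otimes C_i$, the same holds on $HC_*(K)$.

Let $\bar D$ be the localization of $D$ at the weak equivalences. By Eilenberg--Zilber it inherits the tensor product. Let $\Dp$ have the same objects, and
\[ \mathrm{Hom}_{\Dp}(K,K')=\varinjlim_m\mathrm{Hom}_{\bar D}(K,K'[2m]), \]
the limit being taken along $u$. Triangles still give long exact sequences of Hom groups, and $HP_*$ is a functor on $\Dp$. An object vanishes in $\Dp$ exactly when $u$ is nilpotent on it in $\bar D$. This property is preserved by extensions.

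For a locally closed invariant subset $j:\OO'\hookrightarrow\OO$, restriction $j^*$ and extension by zero $j_!$ are exact, commute with $u$ and preserve weak equivalences. So they pass to $\Dp$. If $j$ is open they remain adjoint.
\end{num}

\begin{lem}\label{ghost}
Let $K^{(0)}\to\dots\to K^{(N)}$ be maps in $\bar D$ which vanish on the cohomology sheaves of $(-)^\flat$. If all these sheaves lie in degrees $[a,b]$ and $N>b-a$, the composite is zero.
\end{lem}

\begin{proof}
For $V\subset\OO$ open, the functor $K\mapsto K_k|_V$ has an exact left adjoint. Let $P(k,V)$ be its value on $\C_V$. In level $l$, the stalk of $P(k,V)$ at $\gamma$ has the basis
\[ \big(\mathrm{Hom}([k],[l])\times\{\text{arrows of $\Z_\OO$ from $\gamma$ to }V\}\big)/\mathbb Z . \]
The simplicial set $\mathrm{Hom}([k],[\bullet])$ has realization $\R\times\Delta^k$, and $\mathbb Z$ acts freely on it. So every arrow $[k]\to[k']$ induces a weak equivalence $P(k',V)\to P(k,V)$.

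In the derived category of a Grothendieck category, Bousfield localization at any set of objects exists \cite[Theorem 5.7]{AJS}. Apply this to the cones of the maps just described. We get a functor $L$ and a natural map $K\to LK$ with two properties. Its cone lies in the localizing subcategory generated by those cones, so it is a weak equivalence. And $LK$ is right orthogonal to all their shifts, so the maps $(LK)_k\to(LK)_{k'}$ are quasi-isomorphisms.

It follows that $\mathcal H^p((LK)_k)\cong\mathcal H^p(K^\flat)$ naturally. Thus $L$ defines a functor $\bar D\to D$, and reduces the lemma to the same statement for ordinary cohomology objects in $D$. That statement follows by induction on $b-a$, using truncations.
\end{proof}

\begin{num}{\bf The Hodge filtration}:
The de Rham complexes of the $L_k$ form a $\theta$-cyclic sheaf $\Omega$ of commutative dg algebras. By the Poincar\'e lemma $\Omega\cong\C$ in $D$. Put $F^q=\Omega^{\ge q}$. We obtain a triangle
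\begin{equation}\label{tri}
F^1\stackrel{\iota}{\rmap}\C\stackrel{\eta}{\rmap}\A\rmap F^1[1].
\end{equation}
\end{num}

\begin{lem}\label{hodge}
For $q\ge1$, the inclusion $F^q\to F^1$ is an isomorphism in $\Dp$.
\end{lem}

\begin{proof}
It suffices to show that $u=0$ on $\Omega^p$ for $p\ge1$. Let $N_i$ be the operator on forms on $L_k$ which counts the degree in $dx_i$, and let $[i]\in C_0$ be the $i$-th vertex. The map
\[ \omega\longmapsto\frac1p\sum_{i\bmod k+1}[i]\otimes N_i\omega \]
commutes with $\Z_\OO$ and with all arrows $\alpha$. It is a section of the augmentation $C_0\otimes\Omega^p\to\Omega^p$. By (\ref{u}), the augmentation followed by $u$ is zero.
\end{proof}

\section{Differential Forms near the Fixed Points}

For $0<r<1$, let $U_r\subset\OO$ be the set of loops for which $dg_x$ has no eigenvalue on the circle $|\zeta-1|=r$. It is open and invariant, and any $n+1$ of these sets cover $\OO$. In this section we fix $r$ and work over $U_r$. The aim is to find a left inverse of $\iota$ in $\Dp$.

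Two maps are called congruent modulo an ideal if their components are. By Hadamard's lemma this does not depend on the chart of the target. Parameters always range over compact sets.

\subsection{The slow manifold}

\begin{num}{\bf Notation}:
Fix a loop in $U_r$ and a chart at $x$. Put $f=g-\id$ and $\lambda=dg$. The ideal $I$ generated by the components of $f$ does not depend on the chart. If $\chi$ is holomorphic on $|\zeta-1|<r$, extend it by zero outside the circle, and define the matrix function $\chi(\lambda)$ by the Cauchy integral. We use the projection $\Pi$ given by $\chi=1$, and the functions
\[ \ell(\zeta)=\frac{\log\zeta}{\zeta-1},\qquad\xi_s(\zeta)=\frac{\zeta^s-1}{\zeta-1}\quad(s\in\R). \]
The resulting matrices are real. Put $W=\{\Pi f=f\}$ and $I_W=I|_W$.
\end{num}

\begin{lem}\label{slow}
(i) There is an invertible matrix function $Q$ with $Qf=(f_+,f_-)$, where $f_-$ is a submersion with zero set $W$. So $W$ is a submanifold containing the fixed points, and the $\dim W$ components of $f_+$ generate $I_W$.

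(ii) There is a vector field $v$ on $W$, whose components generate $I_W$, and whose flow $\phi_s$ satisfies
\[ v\equiv\ell(\lambda)f,\qquad\phi_s\equiv\id+\xi_s(\lambda)f,\qquad\phi_1\equiv g\pmod{I_W^2}. \]

(iii) If $(W',v')$ comes from other choices, there is a diffeomorphism $\kappa:W\to W'$ with $\kappa^*I_{W'}=I_W$ and
\[ \kappa\equiv\id,\qquad d\kappa(v)\equiv v'\circ\kappa,\qquad\kappa\phi_s\equiv\phi'_s\kappa\pmod{I_W^2}. \]
\end{lem}

\begin{proof}
(i) Put $\Pi^\perp=1-\Pi$ and $Q=\Pi(x)\Pi+\Pi^\perp(x)\Pi^\perp$, so that $Q(x)=1$. Split $Qf$ along the images of $\Pi(x)$ and $\Pi^\perp(x)$. The derivative of $f_-$ at $x$ is $\Pi^\perp(\lambda-1)$, which is onto the second summand.

(ii) Put $v_0=\ell(\lambda)f$. Since $df_-\equiv\Pi^\perp(x)\Pi^\perp(\lambda-1)$ modulo $I$, we have $df_-(v_0)\in I^2$. Choose a retraction $\pi:M\to W$ and put $v=d\pi(v_0|_W)$. As $df_-$ is injective on $\ker d\pi$, we get $v\equiv v_0$ modulo $I_W^2$. On $W$ we have $f=(1/\ell)(\lambda)v_0$. By Nakayama's lemma the components of $v$ generate $I_W$.

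From $v\circ\phi_s=d\phi_s(v)$ we see that $\phi_s$ preserves $I_W$ and is the identity modulo $I_W$. So, modulo $I_W^2$,
\[ \partial_s(f\circ\phi_s)\equiv\log(\lambda)\,(f\circ\phi_s),\qquad\partial_s\phi_s\equiv\ell(\lambda)\,(f\circ\phi_s). \]
Variation of constants gives $f\circ\phi_s\equiv e^{s\log(\lambda)}f$. Integrating the second relation gives the formula for $\phi_s$. Finally $\xi_1(\lambda)f=\Pi f=f$ on $W$.

(iii) Under a change of chart, $f$ transforms as a vector field modulo $I^2$, and $\lambda$ transforms as an endomorphism of $TM$ modulo $I$. By the resolvent identity the latter is also true of $\chi(\lambda)$. Hence each vector field $\chi(\lambda)f$ is independent of the chart modulo $I^2$.

In particular the equations of $W'$ restrict to elements of $I_W^2$, so $\kappa=\pi'|_W$ is congruent to the inclusion modulo $I_W^2$. It is therefore an immersion between manifolds of the same dimension, and $\kappa^*I_{W'}=I_W$ by Nakayama's lemma. The other congruences follow from the formulas in (ii).
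\end{proof}

\subsection{Tempered forms}

\begin{num}\label{negl}{\bf Moderate and negligible sequences}:
A sequence $(t_j)_{j\ge0}$ is \emph{moderate} if $t_j=O(2^{Nj})$ for some $N$, and \emph{negligible} if $t_j=O(2^{-Nj})$ for all $N$. Given countably many negligible sequences, a diagonal argument provides a positive negligible sequence $\nu$ such that each of them is $O(\nu_j^N)$ for all $N$.

An almost analytic extension of a smooth germ $a$ on $\R^d$ is a smooth extension $\tilde a$ to $\C^d$ with $\bar\partial\tilde a$ flat along $\R^d$. It exists by Borel's lemma, also with parameters, and is unique up to flat functions. So, up to flat functions, extension commutes with products, derivatives and composition. On the tubes
\[ V_j(c)=\{z\in\C^d:\ |\mathrm{Re}\,z|<c,\ |\mathrm{Im}\,z|<c\,2^{-j}\} \]
the suprema of a flat function, and of each of its derivatives, are negligible.
\end{num}

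\begin{num}\label{conic}{\bf Conic germs}:
A \emph{conic germ} $Y$ consists of a manifold germ $(N,x)$, a compact convex polytope $\Sigma$, and finitely generated ideals $\ii^2\subset\dd\subset\ii$ in the ring of smooth germs on $N\times\Sigma$ along $\{x\}\times\Sigma$. We require $\ii$ to be generated by functions on $N$ vanishing at $x$. A \emph{morphism} $Y\to Y'$ is a smooth germ $h(z,s)=(h_s(z),\bar h(s))$ with $h_s(x)=x'$ and
\[ h^*\dd'\subset\dd,\qquad(h^*\ii')+\dd=\ii,\qquad\partial_sh_s\in\ii . \]
A \emph{homotopy} is a morphism from $Y\times[0,1]$, which carries the pulled back ideals.

Choose a chart centered at $x$, and tuples of generators $\mathsf f$ of $\ii$ (independent of $s$) and $\mathsf d$ of $\dd$. Put $\rho=|\tilde{\mathsf f}|$. For $c>0$ and a positive negligible $\nu$, let
\[ Y_j(c,\nu)=\{(z,s)\in V_j(c)\times\Sigma:\ \rho>\nu_j,\ |\tilde{\mathsf d}|<c\rho\}. \]
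Consider sequences of smooth forms $\omega_j$ on $Y_j(c,\nu)$. Expand them in the frame $dz/\rho$, $d\bar z/\rho$, $ds$, and measure the coefficients $a_j$ by
\begin{equation}\label{norm}
\sup\ \rho^{|\alpha|}\,|\partial^\alpha\partial_s^\beta a_j|,
\end{equation}
where $\partial^\alpha$ denotes derivatives in $z,\bar z$. Take the sequences for which all the quantities (\ref{norm}) are moderate, modulo those for which all are negligible. Let $\T(Y)$ be the direct limit as $c$ decreases and $\nu$ increases. If $\dd=\ii^2$, the condition on $\tilde{\mathsf d}$ can be dropped.

We have $|\partial^\alpha\rho|\le C_\alpha\rho^{1-|\alpha|}$. So $\T(Y)$ is a commutative dg algebra, and the $\T^q(Y)=\rho^q\T(Y)$ are dg ideals. By \ref{negl}, a negligible sequence divided by a power of $\rho$ is negligible once $\nu$ is large. So multiplication by $\rho$ is injective. Put $\bar\T=\T/\T^1$.

The shift $(\sigma\omega)_j=\omega_{j+1}$ is an endomorphism of $\T(Y)$. Almost analytic extension, with $dx\mapsto dz$, is a dg algebra map from forms on $N\times\Sigma$ to $\sigma$-invariant elements of $\T(Y)$. It sends $q$-forms on $N$ into $\T^q$. For a complex $K$ with an endomorphism $\sigma$, write $K^{h\sigma}=\mathrm{cone}(\sigma-1)[-1]$.
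\end{num}

\begin{lem}\label{funct}
(i) These structures do not depend on the choices, and are contravariant in $Y$.

(ii) Homotopic morphisms induce homotopic maps on each $\T^q$.

(iii) Morphisms which have the same $\bar h$ and are congruent modulo $\ii^2$ induce the same map on $\bar\T$.
\end{lem}

\begin{proof}
The relations defining a morphism hold for the extensions up to negligible errors. So for small $c$ and large $\nu$ we have, on $Y_j(c,\nu)$,
\[ C^{-1}\rho\le\rho'\circ\tilde h\le C\rho,\qquad|\tilde{\mathsf d}'\circ\tilde h|\le Cc\rho,\qquad|\partial^\alpha\partial_s^\beta\tilde h_s|\le C_{\alpha\beta}\,\rho^{1-|\alpha|}, \]
the last for $(\alpha,\beta)\ne0$. For $\alpha=0$ we use that $\ii$ is stable under $\partial_s$. Since $h_s$ is real and fixes the origin, we also have $|\tilde h_s|\le C|z|$ and $|\mathrm{Im}\,\tilde h_s|\le C|\mathrm{Im}\,z|$. Hence, given $(c',\nu')$, the map $\tilde h$ sends $Y_j(c,\nu)$ into $Y'_j(c',\nu')$ for suitable $(c,\nu)$. By the chain rule, $\tilde h^*$ preserves moderate sequences, negligible sequences and the filtration.

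For a homotopy $H$ with parameter $\tau$ we have $H_1^*-H_0^*=dK+Kd$, where $K=\int_0^1i_{\partial_\tau}H^*\,d\tau$. This gives (ii).

Let $H$ be the linear homotopy between two maps with the same $\bar h$. Then every term of $K\omega$ contains a component of $\partial_\tau\tilde H/\rho$ as a factor. In case (iii), $H$ is a morphism and this factor lies in $\T^1$. If the two maps are extensions of the same morphism, the estimates above hold for their linear homotopy, and the factor is negligible. So $h^*$ does not depend on the extension, and is functorial. Applying this to the identity gives independence of the remaining choices.
\end{proof}

\subsection{Tempered forms on the loop spaces}

\begin{num}{\bf Slow loops}:
Realize $\Delta^k$ as the set of non-decreasing real sequences $(s_i)_{i\in\mathbb Z}$ with $s_0=0$ and $s_{i+k+1}=s_i+1$. An arrow $\alpha$ acts by $(\alpha^*s)_i=s_{\alpha(i)}-s_{\alpha(0)}$. Let $W_k$ be the conic germ $(W,\Delta^k,I_W,I_W^2)$.

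Put $p_s=\phi_s+s(g-\phi_1):W\to M$ for $0\le s\le1$. Then $p_0$ is the inclusion, $p_1=g$, and $p_s\equiv\phi_s$ modulo $I_W^2$. Consider the embedding
\[ e_k:W\times\Delta^k\rmap L_k\times\Delta^k,\qquad e_k(w,s)=(p_{s_0}w,\dots,p_{s_k}w;\,s). \]
Let $\ii_k$ and $\dd_k$ be the inverse images of $I_W$ and $I_W^2$ under $e_k^*$. Put $Y_k=(L_k,\Delta^k,\ii_k,\dd_k)$.
\end{num}

\begin{lem}\label{Y}
(i) $Y_k$ is a conic germ which depends only on $g$ and $r$. Every $\alpha:[k]\to[l]$ induces a morphism $Y_l\to Y_k$.

(ii) $e_k^*:\T^q(Y_k)\to\T^q(W_k)$ is a surjective quasi-isomorphism for every $q$.
\end{lem}

\begin{proof}
The kernel of $e_k^*$ on functions is generated by $f_-(x_0)$ and the $x_i-p_{s_i}(\pi x_0)$. It lies in the ideal generated by the $x_{i+1}-x_i$, $0\le i\le k$, and this ideal is mapped onto $I_W$. So this ideal is $\ii_k$, and $\dd_k=\ker e_k^*+\ii_k^2$. Thus $Y_k$ is a conic germ and $e_k$ is a morphism.

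Define a morphism $\bar\alpha:W_l\to W_k$ by $\bar\alpha(w,s)=(\phi_{s_{\alpha(0)}}w,\alpha^*s)$. Lemma \ref{slow} gives $g^{\pm1}\phi_s\equiv\phi_{s\pm1}$, and then
\begin{equation}\label{cong}
e_k'\circ(\kappa\times\id)\equiv e_k,\qquad\alpha^*\circ e_l\equiv e_k\circ\bar\alpha\pmod{I_W^2}.
\end{equation}
Since $\ii_k$ and $\dd_k$ are inverse images of ideals containing $I_W^2$, this proves (i).

The map $\pi_k(x_\bullet,s)=(\pi x_0,s)$ is a morphism with $\pi_ke_k=\id$. The linear homotopy from $e_k\pi_k$ to the identity fixes the image of $e_k$, and its derivatives in the parameters lie in $\ii_k$. So it is a morphism, and (ii) follows from Lemma \ref{funct}(ii).
\end{proof}

\begin{num}\label{sheaves}{\bf The sheaves $\T$ and $\RR^q$}:
The choices made at one loop serve also at all nearby loops. So a representative of an element of $\T(Y_k)$ defines elements at nearby loops. With Lemma \ref{Y}(i), this makes the $\T(Y_k)$ the stalks of a $\theta$-cyclic sheaf $\T$ of filtered dg algebras on $U_r$.

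Put $\RR^q=(\T^q)^{h\sigma}$. These are dg modules over $\Omega$, and $F^q\cdot\RR^0\subset\RR^q$. Almost analytic extension gives $\Omega$-linear maps
\[ \mathrm{ext}:F^q\rmap\RR^q . \]
\end{num}

\begin{lem}\label{nil}
For every $q$, the class $u$ is nilpotent on $\RR^0/\RR^q$ in $D$.
\end{lem}

\begin{proof}
The complex $\RR^0/\RR^q$ is a finite extension of shifts of the dg $\bar\T$-modules $\T^p/\T^{p+1}$. So it suffices to show that a power of $u$ kills the unit $\C\to\bar\T$.

Put $\B_k=\bar\T(W_k)$. By (\ref{cong}) and Lemma \ref{funct}(iii), the $\B_k$ form a quotient $\B$ of the $\theta$-cyclic sheaf $\bar\T$. On it, $\alpha$ acts by $\bar\alpha^*$ and changes of chart act by $\kappa^*$. By Lemma \ref{Y}(ii), $\bar\T\to\B$ is a quasi-isomorphism.

Let $i_v$ be contraction with the real vector field $\tilde v\,\partial_z+\overline{\tilde v}\,\partial_{\bar z}$. Since $|\tilde v|$ is comparable to $\rho$, it acts on $\B_k$. Moreover
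\[ \vartheta=|\tilde v|^{-2}\sum_a\overline{\tilde v_a}\,dz_a \]
lies in $\B_k$, and $i_v\vartheta=1$. Let $\mathfrak a_k\subset\B_k$ be the ideal generated by the $1$-forms which do not involve $ds$ and are killed by $i_v$. Then $\mathfrak a_k^{2n+1}=0$. Modulo $\mathfrak a_k$, each $1$-form without $ds$ is a multiple of $\vartheta$. So $\mathfrak a_k$ contains all $2$-forms without $ds$. As $i_v$ commutes with $\partial_s$, it follows that $\mathfrak a_k$ is a dg ideal.

By Lemma \ref{slow}(iii), $i_v\kappa^*=\kappa^*i_{v'}$ on $\bar\T$. So $\mathfrak a_k$, and the class of $\vartheta$ modulo $\mathfrak a_k$, are independent of choices, hence $\Z_\OO$-invariant. Since $\phi_s$ is the flow of $v$, we have
\[ \bar\alpha^*\mathfrak a_k\subset\mathfrak a_l,\qquad\bar\alpha^*\vartheta\equiv\vartheta+ds_{\alpha(0)}\pmod{\mathfrak a_l}. \]
Place $C_1\to C_0$ in degrees $0$ and $1$. The formulas
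\[ [i,i+1]\longmapsto s_{i+1}-s_i,\qquad[i]\longmapsto\vartheta+ds_i \]
then define a map of complexes of $\theta$-cyclic sheaves $(C_1\to C_0)\to\B/\mathfrak a$. It sends the sum of the edges to $1$. By (\ref{u}), $u$ kills the map $\C\to(C_1\to C_0)$, so it kills the unit of $\B/\mathfrak a$. Thus $u\cdot1:\C\to\B[2]$ factors through $\mathfrak a[2]$. Then $u^{2n+1}\cdot1$ factors through the multiplication $\mathfrak a^{\otimes(2n+1)}\to\B$, which is zero.
\end{proof}

\subsection{Comparison with the Hodge filtration}

\begin{num}{\bf Towers}:
A tower of complexes $\dots\to K^{(q+1)}\to K^{(q)}\to\dots$ is \emph{null} if there is a $q_0$ such that $H^*(K^{(q+q_0)})\to H^*(K^{(q)})$ is zero for all $q\ge q_0$. Null towers are closed under extensions, the constants being added. A map of towers is a \emph{pro-equivalence} if its cone is null. \emph{All constants $q_0$ below depend only on $n$.}

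Let $A$ be the ring of smooth germs on $(\R^d,0)$, $d\le n$, and let $f_1,\dots,f_d\in A$ vanish at $0$. Consider the conic germ with $\Sigma$ a point, $\ii=(f_1,\dots,f_d)$ and $\dd=\ii^2$. Let $(T^\bullet,\bar\partial)$ be the complex of forms of type $(0,\bullet)$ in its algebra $\T$. Let $P=\C[y_1,\dots,y_d]$ act on $A$ and on $T^\bullet$ by $y_a\mapsto f_a$, and put $\mm=(y_1,\dots,y_d)$.
\end{num}

\begin{lem}\label{dbar}
The map $\mm^q\otimes^L_PA\to(\rho^qT^\bullet)^{h\sigma}$ is a pro-equivalence.
\end{lem}

\begin{proof}
We use an auxiliary complex. Consider sequences of $(0,p)$-forms $a_j$ which are smooth on the whole of $V_j(c)$. Measure them by (\ref{norm}), but now in the frame $d\bar z$. Let $\E^p$ consist of the sequences with $a_j$ and $\bar\partial a_j$ moderate, modulo those with both negligible, in the limit $c\to0$. This is a complex of $P$-modules, because $\bar\partial\tilde f$ is negligible.

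\emph{Step 1: $A\to\E^{h\sigma}$ is a quasi-isomorphism.}
On a bounded pseudoconvex domain, every $\bar\partial$-closed $L^2$ form $a$ of type $(0,p)$, $p\ge1$, equals $\bar\partial b$ with $\|b\|_{L^2}\le C\|a\|_{L^2}$, where $C$ depends only on the diameter \cite[Theorem 2.2.3]{Ho}. Apply this on the convex set $V_j(c)$, and take the solution of least norm. It satisfies $(\bar\partial+\bar\partial^*)b=a$ in the interior.

This first order elliptic operator has constant coefficients and a locally integrable fundamental solution. So $b$ is smooth if $a$ is, and on each ball $B(z,t)\subset V_j(c)$
\[ t^{|\alpha|}|\partial^\alpha b(z)|\le C_\alpha\Big(t^{-d}\|b\|_{L^2(B(z,t))}+\sum_{|\beta|\le|\alpha|}t^{|\beta|+1}\sup_{B(z,t)}|\partial^\beta a|\Big). \]
Fix a small $\epsilon$. First take $\alpha=0$ and $t=\epsilon2^{-j}$; this bounds $\sup|b|$ on a smaller tube. Then take $t=\epsilon\min(\rho(z),2^{-j})$, so that $\rho$ is comparable to $\rho(z)$ on the ball. We find that the quantities (\ref{norm}) for $b$ on $V_j(c/2)$ are bounded by those for $a$, times a power of $2^j$. So moderate data have moderate solutions, and negligible data have negligible solutions.

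If $a$ represents a cocycle of $\E$, then $\bar\partial a$ is negligible. A negligible correction makes $a$ closed. Hence $\E$ is exact in positive degrees, and $H=H^0(\E)$ is the space of moderate sequences of holomorphic functions modulo negligible ones.

On $H$, the map $\sigma-1$ is onto: a preimage of $(b_j)$ is $(\sum_{i<j}b_i)$. Suppose $a_{j+1}-a_j$ is negligible. By the Cauchy estimates, so are its derivatives on smaller tubes. Hence each derivative of $a_j$ is bounded there uniformly in $j$, and on $\R^d$ the $a_j$ converge to some $a\in A$, with negligible errors in all derivatives. Taylor's formula in $\mathrm{Im}\,z$ now shows that $a_j-\tilde a$ is negligible. As $A\to H$ is clearly injective, $\ker(\sigma-1)=A$.

\emph{Step 2: the restriction $\E^p\to T^p$ has kernel killed by $\mm$ and cokernel killed by $\mm^{p+1}$.}
If $a$ is in the kernel, then $a$ and $\bar\partial a$ are negligible on $\{\rho>\nu_j\}$ for $\nu$ large. The change of frame is harmless by \ref{negl}. On $\{\rho\le\nu_j\}$, all the $\rho^{|\alpha|}\partial^\alpha\tilde f_i$ are $O(\nu_j)$. So $\tilde f_ia$ vanishes in $\E^p$.

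Next let $a\in T^p$ be defined on $\{\rho>\nu_j\}$, and let $|\beta|=p+1$. Choose a smooth function $\chi$ equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$. The form $\chi(\rho/\nu_j)\tilde f^\beta a$ is smooth on the tube. Its coefficients in the frame $d\bar z$ are $\rho$ times moderate functions. So it lies in $\E^p$, and it restricts to $f^\beta a$.

Recall that the minimal graded free resolution $G^q_\bullet$ of $\mm^q$ is linear: $G_i^q$ is generated in degree $q+i$. A graded lift $G^{q+1}\to G^q$ of the inclusion therefore has linear entries. It becomes zero after tensoring with any module killed by $\mm$. It follows that $\mm^q\otimes^L\E^p\to\mm^q\otimes^LT^p$ is a pro-equivalence.

\emph{Step 3: $\mm^q\otimes^LT^p\to\rho^qT^p$ is a pro-equivalence.}
Identify $\rho^qT^p$ with $T^p$ by dividing by $\rho^q$. The cone becomes
\[ \dots\rmap G_1^q\otimes T^p\rmap G_0^q\otimes T^p\rmap T^p . \]
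Its differentials are matrices of smooth, positively homogeneous functions of $y\in\C^d\setminus0$, evaluated at $y=\tilde f$. They have degree $1$, except for the last, which has degree $0$. For each $y\ne0$ these matrices form an exact complex of vector spaces. Choose a smooth contraction over the unit sphere and extend it homogeneously. Its entries have degree $-1$ or $0$.

The transition map from level $q+1$ to level $q$ has entries of degree $1$. Its composite with the contraction thus has entries of degree $\ge0$, and such functions act on $T^p$. So the transition map is null-homotopic.

The three steps together prove the lemma.
\end{proof}

\begin{prop}\label{compare}
For large $q$, the inclusion $F^q\to F^1$ factors in $\bar D$ through $\mathrm{ext}:F^q\to\RR^q$.
\end{prop}

\begin{proof}
We first show that $(F^q)^\flat\to(\RR^q)^\flat$ is a pro-equivalence on each stalk.

\emph{A small model for the source.}
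With the shuffle product, $\Omega^\flat$ is a commutative dg algebra. Call its differential $\delta$. The functions $\psi_a=x_1^a-x_0^a$ on $L_1$ have degree $-1$, and $\delta\psi_a=y_a-f_a$ with $y_a=\pm d\psi_a$. We get a map of dg algebras
\[ R=\Omega(M)[y_1,\dots,y_n,\psi_1,\dots,\psi_n]\rmap\Omega^\flat,\qquad\delta\psi=y-f,\quad\delta y=df. \]
Here $\Omega(M)$ denotes germs of forms, and $R$ is free graded commutative over it. Filter $R$ by form degree plus degree in $y$. We claim that $F^qR\to(F^q)^\flat$ is a quasi-isomorphism for all $q$. For $q=0$ both sides have cohomology $\C$, so it suffices to treat the associated graded map. Note that $\mathrm{gr}\,R$ is the Koszul complex of $(f,df)$ over $\Omega(M)$.

Forget the de Rham differential. The bar complex $k\mapsto\Omega(M^{k+2})$, in the variables $x_0,\dots,x_{k+1}$, resolves $\Omega(M)$ over the algebra $\Omega(M^2)$ of forms in the outer variables $x=x_0$, $x'=x_{k+1}$. So does the Koszul complex of $(x'-x,\,dx'-dx)$. The formula $\psi=x_1-x_0$ defines a map from the second resolution to the first. Our graded map is obtained from it by setting $t=x'-gx$ and $dt$ equal to zero. Now $t$ is part of a coordinate system on each $M^{k+2}$. So all terms of both resolutions are acyclic for $-\otimes_{\C[t,dt]}\C$, and the claim follows.

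With $Q$ as in Lemma \ref{slow}, replace the generators $\psi$ and $y$ by $Q\psi=(\psi_+,\psi_-)$ and $Qy+dQ\,\psi=(y_+,y_-)$. This preserves the filtration, and $\delta\psi_\pm=y_\pm-f_\pm$. Restrict to $W$ and set $\psi_-=y_-=0$. We get a map
\[ R\rmap R_W=\Omega(W)[y_+,\psi_+]. \]
It is a quasi-isomorphism on every $F^q$. Indeed both sides have cohomology $\C$, and the Koszul complex of $(f_-,df_-)$ resolves $\Omega(W)$.

\emph{A small model for the target.}
Since $p_0=\id$ and $p_1=g$, the maps $e_k$ commute strictly with the arrows of $\Delta^{op}$. Pulling back and integrating over the simplices, with the usual signs, gives chain maps
\[ (\T^q)^\flat\stackrel{e^*}{\rmap}\T^q(W_\bullet)^\flat\stackrel{\int}{\rmap}\T^q(W_0). \]
The first is a quasi-isomorphism by Lemma \ref{Y}(ii). By Lemma \ref{funct}(ii), all simplicial maps of $\T^q(W_\bullet)$ are quasi-isomorphisms. So the inclusion of level $0$ is one, and so is its left inverse $\int$.

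On $\Omega^\flat$, the same formula is Chen's iterated integral $\Omega^\flat\to\Omega(W)$. It is a map of dg algebras, by the shuffle decomposition of a product of simplices. It kills $\psi_\pm$ for degree reasons, hence sends $y_\pm$ to $f_\pm|_W$. So on $R$ it factors through $R_W$.

\emph{Comparison of the models.}
We are reduced to the map
\[ F^qR_W\rmap\T^q(W_0)^{h\sigma},\qquad\psi_+\mapsto0,\quad y_+\mapsto\tilde f_+ . \]
Filter the source by the degree of forms on $W$, and the target by the degree in $dz$. Put $d=\dim W$ and $A=C^\infty(W)$, and let $q\ge d$. The $p$-th graded piece of the source is
\[ \Lambda^p\C^d\otimes\big(\mm^qA[y_+]\otimes\Lambda[\psi_+],\ \psi_+\mapsto y_+-f_+\big)\quad\text{with $q$ replaced by $q-p$}, \]
that is, $\Lambda^p\C^d\otimes(\mm^{q-p}\otimes_P^LA)$. That of the target is $\Lambda^p\C^d\otimes(\rho^{q-p}T^\bullet)^{h\sigma}$. By Lemma \ref{dbar} the map is a pro-equivalence.

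\emph{Conclusion.}
Let $K^{(q)}$ be the homotopy fiber of $F^q\to\RR^q$. The tower $(K^{(q)})^\flat$ is null on all stalks, with one constant $q_0\ge1$. The small models show that its cohomology lies in degrees $[-n,2n+2]$. By Lemma \ref{ghost}, $K^{(q)}\to K^{(q_0)}$ is zero in $\bar D$ for large $q$. Then $K^{(q)}\to F^q\to F^1$ is zero, which gives the factorization.
\end{proof}

\begin{prop}\label{local}
Over $U_r$, the map $\iota:F^1\to\C$ has a left inverse in $\Dp$.
\end{prop}

\begin{proof}
Take $q$ as in Proposition \ref{compare}. By Lemma \ref{nil}, for some $m$ the map $u^m\cdot1:\C\to\RR^0[2m]$ lifts to $\mu:\C\to\RR^q[2m]$. Consider
\[ F^q\stackrel{1\otimes\mu}{\rmap}F^q\otimes\RR^q[2m]\stackrel{\text{mult}}{\rmap}\RR^q[2m]. \]
The multiplication extends to $F^q\otimes\RR^0$, so this composite is $u^m\cdot\mathrm{ext}$. It also extends to $\Omega\otimes\RR^q$, so the composite factors through $F^q\to\Omega$.

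Thus in $\Dp$ the map $\mathrm{ext}$ factors through $F^q\to F^1\stackrel\iota\to\C$. By Proposition \ref{compare}, so does the inclusion $F^q\to F^1$. This inclusion is invertible by Lemma \ref{hodge}.
\end{proof}

\section{Periodic Cyclic Homology of Smooth \'Etale Groupoids}

\subsection{The comparison theorems}

\begin{st}[general case]\label{main}
For any smooth \'etale groupoid $\G$ and any locally closed invariant $\OO\subset B^{(0)}$, the map
\[ \eta:HP^{\tp}_*(\G)_\OO\rmap HP_*(\conv)_\OO \]
is surjective and has a canonical section. More precisely, in $\Dp$ the unit $\C\to\A$ has a unique section, and $F^1\otimes\A=0$.

Moreover, there is an integer $m$, depending only on $n$, such that the image of $S^m$ on $HC_*(\conv)_\OO$ lies in the image of $HC^{\tp}_*(\G)_\OO$.
\end{st}

\begin{proof}
First work in $\Dp$ over an invariant open subset of some $U_r$. By Proposition \ref{local}, the triangle (\ref{tri}) splits. Let $\beta$ be a section of $\eta$. In
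\[ F^1\otimes\A\stackrel{\iota\otimes1}{\rmap}\A\stackrel{\eta\otimes1}{\rmap}\A\otimes\A \]
both maps have left inverses; for the second, use the multiplication of $\A$. Their composite is zero. So $F^1\otimes\A=0$, and hence $\eta\otimes1$ and $\beta\otimes1$ are invertible.

For any $\varphi:\A\to F^1[k]$, the composite $\varphi\circ(\beta\otimes1)=\beta\otimes\varphi$ factors through $\A\otimes F^1[k]=0$. Therefore
\begin{equation}\label{orth}
F^1\otimes\A=0,\qquad\mathrm{Hom}_{\Dp}(\A,F^1[k])=0\quad\text{for all }k .
\end{equation}

Now cover $\OO$ by $n+1$ sets $U_r$. The alternating \v Cech resolution exhibits every object $K$ as a finite extension of shifts of objects $j_!j^*K$, where $j$ runs over the inclusions of the intersections. Take $K=F^1\otimes\A$ and $K=\A$. By adjunction, (\ref{orth}) holds over $\OO$. Applying $\mathrm{Hom}(\A,-)$ to (\ref{tri}), we see that $\eta$ has exactly one section. Applying $HP_*$ gives the first assertion.

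In $\bar D$, the existence of a section means that some $u^m:\A\to\A[2m]$ factors through $\eta$. This gives the statement about $S^m$ for each pair $(\G,\OO)$. If no single $m$ worked in dimension $n$, the disjoint union of a sequence of examples would contradict it.
\end{proof}

\begin{num}\label{tame}{\bf Definition}:
We call $\OO$ \emph{tame} if it is contained in a locally closed invariant set having a finite filtration by closed invariant subsets, such that each successive difference $X$ satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] $X$ is locally Lipschitz contractible: every neighborhood in $X$ of a point contains a smaller one whose inclusion is Lipschitz homotopic to a constant.
\item[(b)] $X$ is locally contained in a smooth curve.
\item[(c)] There are a discrete group $\Gamma$ of finite cohomological dimension over $\C$, acting on $X$, and a continuous functor $\N_X\to X\rtimes\Gamma$ which is the identity on objects.
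\end{enumerate}
\end{num}

\begin{num}\label{ex}{\bf Examples}:
\begin{enumerate}
\item Any invariant $C^1$-submanifold is tame, however degenerate the germs are along it. Stable sets, and in particular elliptic ones, are tame: they lie in the open set where $B^{(0)}$ is a submanifold.
\item If $n\le1$, every $\OO$ is tame. The fixed point sets may be arbitrary closed sets.
\item Suppose $\OO$ is locally $C^1$-diffeomorphic to a subanalytic set, by ambient diffeomorphisms. The points where such a set is not a $C^1$-submanifold form a closed invariant subset of the same kind and of smaller dimension \cite{DM}. Iterating, we see that $\OO$ is tame. So every $\OO$ is tame if $\G$ is real analytic.
\end{enumerate}
\end{num}

\begin{st}[tame case]\label{iso}
For any smooth \'etale groupoid $\G$ and any tame $\OO$,
\[ \eta:HP^{\tp}_*(\G)_\OO\stackrel{\sim}{\rmap}HP_*(\conv)_\OO . \]
The kernel and cokernel of $HC^{\tp}_*(\G)_\OO\to HC_*(\conv)_\OO$ are killed by a power of $S$ which does not depend on the degree.
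\end{st}

\begin{proof}
We must show that $F^1=0$ in $\Dp$. This property passes to invariant subsets, and is preserved by extension by zero and by extensions. So we may work over a single set $X$ as in \ref{tame}.

By Theorem \ref{main}, each $\iota^{\otimes k}$ has a left inverse. Also $(F^1)^{\otimes k}\cong F^1$, because $F^1\otimes\A=0$. It therefore suffices to show that $\iota^{\otimes k}=0$ for some $k\ge1$.

(a) The sheaves of Lipschitz singular cochains on $X$ form a resolution of $\C$ by $\N_X$-sheaves. Regard it as constant in the cyclic direction. A Lipschitz simplex in $X$ gives a simplex of constant sequences in each $L_k$. By Stokes' formula, integration over these is a map of resolutions from $\Omega$ to Lipschitz cochains. The simplices lie in the $n$-dimensional diagonal of $M^{k+1}$, so this map kills $F^{n+1}$. Hence $F^{n+1}\to\C$ is zero in $D$, and $\iota=0$ in $\Dp$ by Lemma \ref{hodge}.

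For the other two cases, let $\mathcal L$ be the sheaf of locally Lipschitz functions on $X$ in case (b), and of continuous functions in case (c). Put $\mathcal Q=\mathcal L/\C$. Restriction to constant sequences is a map $\A\to\mathcal L$ preserving $1$. So $\iota$ factors through the connecting map $\iota':\mathcal Q[-1]\to\C$.

(b) Locally $X$ is a closed subset of an interval. Near each point, its order is well defined up to reversal. Indeed, two curves containing $X$ are tangent at a non-isolated point, so they have a common coordinate there. For $a,b\in\mathcal L$, let $\int_t^{t'}a\,db$ be the limit of the sums
\[ \sum_i\tfrac12\big(a(t_i)+a(t_{i+1})\big)\big(b(t_{i+1})-b(t_i)\big) \]
over monotone chains from $t$ to $t'$ in $X$, ordered by refinement. The limit exists: it is the ordinary integral for the extensions of $a$ and $b$ which are affine on the complementary intervals. As a function of $t'$ it is Lipschitz.

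We obtain an invariant pairing $\mathcal L\otimes\mathcal Q\to\mathcal Q$, $a\otimes[b]\mapsto[\int a\,db]$, with $[ab]=[\int a\,db]+[\int b\,da]$. So the resolution $\mathcal Y=(\mathcal L\to\mathcal Q)$ of $\C$ has a chain map $\mathcal Y\otimes\mathcal Y\to\mathcal Y$ extending the product of $\C$. It vanishes on $\mathcal Q[-1]\otimes\mathcal Q[-1]$ for degree reasons. As $\iota'$ is the inclusion $\mathcal Q[-1]\to\mathcal Y$, we get $\iota'^{\otimes2}=0$.

(c) The map $\iota'^{\otimes k}$ is pulled back from $\mathrm{Ext}^k_{X\rtimes\Gamma}(\mathcal Q^{\otimes k},\C)$. Flabby sheaves of vector spaces are injective, and $X$ has flabby dimension at most $n+1$ (see \cite[Chapters II, III]{KS}). The spectral sequence $H^p(\Gamma;\mathrm{Ext}^q_X)\Rightarrow\mathrm{Ext}^{p+q}_{X\rtimes\Gamma}$ shows that this group vanishes for $k>\mathrm{cd}_\C\Gamma+n+1$.
\end{proof}

For elliptic $\OO$ this recovers the theorem of \cite{BN} and \cite[4.4]{Cr}. For hyperbolic $\OO$, the description in \ref{top} and the Milnor sequence give:

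\begin{cor}[hyperbolic case]\label{hyp}
If $\OO$ is hyperbolic and tame, there is an exact sequence
\[ 0\to{\varprojlim_k}^1H_{*+1+2k}(\N_\OO;\C)\to HP_*(\conv)_\OO\to\varprojlim_kH_{*+2k}(\N_\OO;\C)\to0, \]
the limits being taken along $-\cap e_\OO$. For every hyperbolic $\OO$, tame or not, $HP_*(\conv)_\OO=0$ as soon as the two outer terms vanish.
\end{cor}

The vanishing results of \cite{Ni,Cr} require $e_\OO$ to be nilpotent. Here it suffices that for each $p$ some map $-\cap e_\OO^k:H_{p+2k}(\N_\OO;\C)\to H_p(\N_\OO;\C)$ be zero.

\begin{num}\label{open}{\bf Remark}:
In general Theorem \ref{main} gives
\[ HP^{\tp}_*(\G)_\OO=HP_*(\conv)_\OO\oplus HP_*(F^1). \]
We have neither a proof that the second summand always vanishes nor an example where it does not. The proof of Theorem \ref{iso} shows what would suffice: that $(\mathcal L/\C)[-1]\to\C$ be nilpotent under tensor powers, for $\mathcal L$ the sheaf of restrictions of smooth functions to $\OO$. This would be an analogue of Bott's vanishing theorem for wild invariant sets.
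\end{num}

\subsection{The case of cohomology}

As in \cite[4.11]{Cr}, cyclic cohomology is defined by algebraic duals, so that $HP^*(K)=\varinjlim_kHC_{*+2k}(K)^\vee$. This is a contravariant functor on $\Dp$. Theorems \ref{main} and \ref{iso} were proved in $\Dp$, so they give:

\begin{cor}\label{coh}
The map $HP^*(\conv)_\OO\to HP^*(\C)$ is always split injective, and is an isomorphism if $\OO$ is tame.
\end{cor}

For instance, let $\OO$ be a hyperbolic $C^1$-submanifold of dimension $d$, stable or not. Poincar\'e duality \cite[2.28]{Cr} then gives
\[ HP^*(\conv)_\OO\cong\varinjlim_kH^{*+d+2k}(\N_\OO;or_\OO). \]

\subsection{Group Actions on Manifolds}

Let a discrete group $G$ act smoothly on $M$. Let $g\in G$ have infinite order, with centralizer $Z_g$ and $N_g=Z_g/\langle g\rangle$. The normalizer of the corresponding set of loops is Morita equivalent to $M^g\rtimes N_g$ \cite[\S4.3]{Cr}.

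\begin{cor}\label{grp}
Suppose that $M^g$ is locally Lipschitz contractible, or that the action is real analytic, or that $\dim M=1$, or that the image of $N_g$ in $\mathrm{Homeo}(M^g)$ has finite cohomological dimension over $\C$. Then $HP_*(C_c^\infty(M)\rtimes G)_{(g)}$ is given by the exact sequence of \ref{hyp}, with the groups $H_*(M^g\rtimes N_g;\C)$.

For an arbitrary action, this component vanishes if $H_c^*(M^g;\C)=0$.
\end{cor}

\begin{proof}
The first three cases are tame. In the fourth, the Morita equivalence identifies our sheaves with sheaves on $M^g\rtimes Z_g$, where the argument for (c) applies. The last assertion follows from \ref{hyp} and the spectral sequence
\[ H_p(N_g;H_c^{-q}(M^g;\C))\Longrightarrow H_{p+q}(M^g\rtimes N_g;\C).\qedhere \]
\end{proof}

For example, if $g$ has exactly one fixed point, the component is $HP_*(\C[G])_{(g)}$. This holds even if $g$ is infinitely tangent to the identity there.

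\subsection{Foliations}

For a foliated manifold $(V,\mathcal F)$, let $\G$ be the holonomy groupoid restricted to a complete transversal. The groups $HP_*(V,\mathcal F)=HP_*(\conv)$ do not depend on the transversal \cite[4.17]{Cr}.

\begin{cor}\label{fol}
If $\mathcal F$ has codimension one or is transversely real analytic, then
\[ HP_*(V,\mathcal F)\cong HP_*^{\tp}(\G)_{B^{(0)}} . \]
Two such foliations which are topologically conjugate have isomorphic periodic cyclic homology and cohomology.
\end{cor}

\begin{proof}
Apply \ref{iso} and \ref{coh} to Examples \ref{ex}.2 and \ref{ex}.3. For the second assertion, take a complete transversal made of small discs, and project their images under the conjugacy along plaques to smooth transversals. The two restricted holonomy groupoids are then isomorphic as topological groupoids.
\end{proof}

\end{document}
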